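# Counting Statistics and Entanglement at the Early Stage of Superradiance from Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the early stage of superradiant Rayleigh scattering from a condensate within the spatially dependent quantum model, keeping both forward and backward recoiling atoms. The generating function of the photon number is shown to follow exactly from one deterministic solution of nonlinear field equations, so that no average over random seeds is needed. The same solution controls the correlations between the two atomic clouds. For gain $\Gamma$ and pulse length $\tau$, their distillable entanglement is at least $\mathcal E=\Gamma\tau+\ln P_0$, where $P_0$ is the probability that no photon is emitted. We evaluate $\mathcal E$ in closed form for large gain. It grows linearly at first and saturates at $\Gamma^2/8$ through a third-order transition at $\tau=\Gamma$. When $\Gamma$ and $\tau$ are both large, it gives the distillable entanglement and the entanglement cost to leading order.

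## I. INTRODUCTION

An ensemble of radiators that share a field mode can emit much faster than its members would separately [1]. In an elongated Bose-Einstein condensate (BEC) this happens for Rayleigh scattering along the long axis, and the recoil sorts the atoms into distinct clouds [2]. Long, weak pump pulses produce mainly forward recoiling atoms. Short, strong pulses also produce backward recoiling atoms, which have no counterpart in conventional superradiance [3]. Quantum models with a few modes describe the startup of the process [4], while mean-field (MF) models have shown that light propagation is essential for the observed patterns [5].

Buchmann, Nikolopoulos, Zobay and Lambropoulos combined these two aspects [6]. They solved the linear operator equations with propagation and, extending an idea of Haake *et al.* [7], obtained normally ordered moments by averaging over randomly seeded MF trajectories. The averaging becomes slower with each order, and it does not apply to moments that mix the forward cloud with the other fields. Passage-time distributions were later sampled in this way and fitted [8]. Nonclassical density correlations and entanglement of the two clouds were inferred from low-order moments [9].

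More is known when either the backward atoms or the propagation are left out. In the former case the model is that of a transient Raman amplifier, whose pulse-energy statistics and Schmidt modes have been analyzed [7,10]. Low-order photon correlations have recently been found exactly for its waveguide analog with spontaneous loss [11]. In the latter case one has the three-mode model of collective atomic recoil, for which the state and its entanglement are known [12]. With both ingredients present, we know of no closed equations for the counting statistics and no determination of the amount of entanglement.

The purpose of this paper is to supply both. We replace the ensemble of trajectories of Ref. [6] by a single trajectory, which yields the photon statistics to all orders [Eqs. (8) and (9)]. We then show that this trajectory also bounds the entanglement of the clouds from above and below [Eq. (12)], and we derive its large-gain form [Eqs. (17)–(19)]. No approximation is made beyond those that define the model.

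## II. THE MODEL

We adopt the model and units of Ref. [6]. A BEC of $N$ atoms, with real wave function $\psi_0(\xi)$, is pumped from the side. Time is measured as $\tau=2\omega_rt$, where $\omega_r$ is the recoil frequency. One endfire mode $\hat e_+$ couples to the forward and backward side modes $\hat\psi_{+1}$ and $\hat\psi'_{-1}$. For an undepleted condensate and negligible retardation,

$$
\partial_\tau\hat\psi_{+1}^\dagger=i\kappa\psi_0\hat e_+,\qquad
\partial_\tau\hat\psi'_{-1}=-i\kappa\psi_0\hat e_+-2i\hat\psi'_{-1},\qquad
\chi\,\partial_\xi\hat e_+=-i\kappa\psi_0(\hat\psi_{+1}^\dagger+\hat\psi'_{-1}),
\tag{1}
$$

with $\kappa$ the coupling and $\chi$ the scaled speed of light.

The density profile drops out in terms of the coordinate $u=(\kappa^2/\chi)\int_0^\xi\psi_0^2\,d\xi'$, which runs from $0$ to the gain $\Gamma=\kappa^2N/\chi$. Setting

$$
\hat a=-i(du/d\xi)^{-1/2}\hat\psi_{+1}^\dagger,\qquad \hat b=-i(du/d\xi)^{-1/2}\hat\psi'_{-1},\qquad \hat e=\sqrt\chi\,\hat e_+,
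$$

we obtain

$$
\partial_\tau\hat a=\hat e,\qquad \partial_\tau\hat b=-\hat e-2i\hat b,\qquad \partial_u\hat e=\hat a+\hat b .
\tag{2}
$$

Note that $\hat a$ *creates* a forward atom, whereas $\hat b$ and $\hat e$ annihilate a backward atom and a photon. The atomic fields are delta-normalized in $u$ and the light field in $\tau$. All inputs are in the vacuum state. Classical solutions of Eqs. (2) obey

$$
\partial_\tau\left(|a|^2-|b|^2\right)=\partial_u|e|^2 .
\tag{3}
$$

## III. SOLUTION FOR THE QUANTUM STATE

Consider the classical solution whose only nonzero input is $a(u,0)=a_0(u)$. The side modes at time $\tau$, and the light emitted at times $0\le s\le\tau$, are given by three linear operators [6]:

$$
\begin{aligned}
a(u,\tau)&=(U_+a_0)(u)=a_0(u)+\int_0^uF_{2,0}(u-u',\tau)\,a_0(u')\,du',\\
b(u,\tau)&=(U_-a_0)(u)=-\int_0^uF_{1,1}(u-u',\tau)\,a_0(u')\,du',\\
e(\Gamma,s)&=(U_ea_0)(s)=\int_0^\Gamma F_{1,0}(\Gamma-u',s)\,a_0(u')\,du' .
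\end{aligned}
\tag{4}
$$

Here $F_{\mu,\nu}(u,\tau)$ is the inverse Laplace transform of $p^{-\mu}(p+2i)^{-\nu}\exp[u/p-u/(p+2i)]$.

Let $Z=U_-U_+^{-1}$ and $Z_e=U_eU_+^{-1}$. As shown in Appendix A, the state of the atoms and of the emitted light is

$$
|\Psi\rangle=e^{-\Gamma\tau/2}\exp\left[\iint \hat b^\dagger(u)Z(u,u')\hat a(u')\,du\,du'+\iint\hat e^\dagger(s)Z_e(s,u')\hat a(u')\,ds\,du'\right]|0\rangle .
\tag{5}
$$

The Gaussian form is the multimode version of that in Ref. [12]. The prefactor is exact for all $\Gamma$ and $\tau$. Thus the probability that nothing has been scattered is $e^{-\Gamma\tau}$, as it would be for independent atoms.

The numbers of forward atoms, backward atoms and photons satisfy $N_+=N_-+N_e$ in every shot. Their joint distribution is therefore fixed by

$$
G(x,y)\equiv\langle x^{N_-}y^{N_e}\rangle
=\frac{e^{-\Gamma\tau}}{\det(1-xZ^\dagger Z-yZ_e^\dagger Z_e)}
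=\frac1{\det[1+(1-x)U_-^\dagger U_-+(1-y)U_e^\dagger U_e]} .
\tag{6}
$$

A central role will be played by $P_0=G(1,0)$. This is the probability of no photon or, equivalently, of equal atom numbers in the two clouds. We define

$$
\mathcal E(\Gamma,\tau)\equiv\Gamma\tau+\ln P_0=-\ln\det(1-Z^\dagger Z).
\tag{7}
$$

## IV. QUANTUM STATISTICS FROM ONE MEAN-FIELD TRAJECTORY

### A. The counting equations

For real $y\le1$, consider the classical equations

$$
\begin{aligned}
\partial_u\varepsilon&=y\,\varphi_1\alpha_1-\varphi_2\alpha_2,\\
\partial_u\varphi_j&=-(1-y)\,\varepsilon\,\alpha_j^*,\qquad
\partial_\tau\alpha_j=\varphi_j^*\,\varepsilon\qquad(j=1,2),
\end{aligned}
\tag{8}
$$

with the data $\varepsilon(0,\tau)=\varphi_1(0,\tau)=1$, $\varphi_2(0,\tau)=e^{-2i\tau}$ and $\alpha_j(u,0)=0$. We prove in Appendix B that they have a unique smooth solution for all $u,\tau\ge0$, and that

$$
\boxed{\;G(1,y)=\langle y^{N_e}\rangle=\exp\left[-(1-y)\int_0^\Gamma\!du\int_0^\tau\!ds\,|\varepsilon(u,s)|^2\right].\;}
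\tag{9}
$$

Equations (8) describe a light field $\varepsilon$, two atomic gratings $\alpha_j$ and two pump fields $\varphi_j$. The pumps are depleted at a fictitious rate $1-y$, set by the counting variable. For $y=1$ they are undepleted, and one recovers Eqs. (2) with $a=\alpha_1$ and $b=-\varphi_2\alpha_2$. In that case $\varepsilon=F_{1,0}$, and the derivative of Eq. (9) gives the mean photon number of Ref. [6]. Higher derivatives at $y=1$ give all factorial moments, while derivatives at $y=0$ give the probabilities.

One integration at a given $y$ covers all gains and pulse lengths at once. Moreover, $G(1,1-\lambda)$ is the average of $e^{-\lambda\|U_ea_0\|^2}$ over white-noise seeds $a_0$. Hence Eq. (9) also determines the pulse-energy distribution that underlies the passage-time histograms of Ref. [8]. For a pump with a continuous envelope $\gamma(\tau)$, the same derivation applies with the three data at $u=0$ multiplied by $\gamma(\tau)$.

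Links between Fredholm determinants and nonlinear wave equations are familiar from other problems [13]. Our derivation uses the displacement-rank idea of linear estimation theory [14].

### B. Two reductions

Suppose first that the backward mode is dropped and $0<y<1$. The substitution $\varepsilon=\sin(\vartheta/2)/\sqrt{1-y}$, $\varphi_1=\cos(\vartheta/2)/\sqrt y$ then gives $\partial_u\partial_\tau\vartheta=\sin\vartheta$, with $\cos^2(\vartheta/2)=y$ on both axes. This is the Burnham-Chiao problem [15], and Eq. (9) becomes a Painlevé formula of the kind found by Tracy and Widom for the Bessel kernel [16]. In this case $P_0=e^{-\Gamma\tau}$, so a nonzero $\mathcal E$ is entirely due to the backward atoms.

Now keep the backward mode and set $y=0$. The pairs $(\varepsilon,\varphi_2)$ and $e^{-2i\tau}(\varphi_2^*,\varepsilon^*)$ solve the same linear equations in $u$ with the same data, so they coincide. For $\phi=e^{i\tau}\varepsilon$ and $Q=\alpha_2$ we find

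$$
\partial_u\phi=-Q\phi^*,\qquad\partial_\tau Q=\phi^2,\qquad\phi(0,\tau)=e^{i\tau},\quad Q(u,0)=0 .
\tag{10}
$$

These are the equations of second-harmonic generation with walk-off [17]. They imply $\partial_u|\phi|^2+\partial_\tau|Q|^2=0$, and Eqs. (7) and (9) therefore give

$$
\mathcal E(\Gamma,\tau)=\int_0^\Gamma(\Gamma-u)\,|Q(u,\tau)|^2\,du .
\tag{11}
$$

## V. RESULTS BEYOND THE MEAN-FIELD MODEL

### A. Entanglement of the two clouds

After the pulse the clouds fly apart. If the light is not detected, they are left in a mixed state $\rho$. Its distillable entanglement $E_D$ is the rate at which Bell pairs can be extracted by local operations and classical communication. Its entanglement cost $E_C$ is the rate at which Bell pairs are needed to prepare it. We use natural logarithms and, as the model does, treat the condensate as a phase reference. For all $\Gamma,\tau>0$ we will show that

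$$
\boxed{\;0<\mathcal E\le E_D\le E_C\le\mathcal E+\tfrac12+1.11\,\Gamma\min(1,4\tau).\;}
\tag{12}
$$

A thermal mode with occupation $n$ has the entropy

$$
g(n)=\ln(1+n)+h\!\left(\frac n{1+n}\right),\qquad h(t)=-\frac{t\ln t}{1-t},
$$

where $h$ increases from $0$ to $1$ on $[0,1]$. The forward cloud and the light are each in a multimode thermal state. Their occupations $n_j^+$ and $n_j^e$ are the eigenvalues of $U_-^\dagger U_-+U_e^\dagger U_e$ and of $U_e^\dagger U_e$, respectively. When ordered, they thus satisfy $n_j^+\ge n_j^e$.

The kernels in Eqs. (4) are smooth, so the occupations of all three fields are $O(j^{-2})$ and their entropies are finite. This allows local truncation to finite dimension with arbitrarily small changes of the entropies. Since $|\Psi\rangle$ is pure, the entropy of $\rho$ equals the entropy $S_e$ of the light. The hashing inequality [18] then states that $E_D\ge S_+-S_e$, where $S_+$ is the entropy of the forward cloud. Using the monotonicity of $h$ and Eq. (6), we obtain

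$$
E_D\ge S_+-S_e\ge\sum_j\ln\frac{1+n_j^+}{1+n_j^e}=\ln\frac{G(1,0)}{G(0,0)}=\mathcal E .
$$

Furthermore $\mathcal E>0$, because $Z\ne0$ [see Eq. (C1)].

For the upper bound, we trace out the light in a basis of coherent states. Each outcome leaves the atoms in the state (5), with $\hat e^\dagger$ replaced by a classical noise amplitude. The resulting linear term in the exponent is almost surely square integrable, since $Z_e$ is Hilbert-Schmidt. Since $\|Z\|<1$, it amounts to local displacements of the two clouds. Hence $\rho$ is a mixture of locally displaced copies of the no-photon state $|\Psi_0\rangle\propto\exp(\iint\hat b^\dagger Z\hat a)|0\rangle$, a construction familiar for Gaussian states [19].

The cost of a pure state is its entanglement entropy [20]. Denoting the eigenvalues of $Z^\dagger Z$ by $t_j$, we thus have

$$
S_0-S_e\le E_D\le E_C\le S_0,\qquad S_0=\mathcal E+\sum_jh(t_j).
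\tag{13}
$$

The first inequality uses $S_+\ge S_0$, which follows from the concavity of the entropy. The bound (C3) on $\sum_jh(t_j)$ completes the proof of Eq. (12).

In particular, $\rho$ never has a positive Glauber $P$ function. No choice of random seeding can therefore reproduce the normally ordered moments of both clouds together, for any gain or pulse length.

### B. Short pulses

When $\Gamma\tau^2$ is small, the light occupies essentially one mode. For $\Gamma\tau^2<12$, Appendix C gives

$$
\mathcal E\ge\Gamma\tau(1-\delta^2)-\ln\left[1+\Gamma\tau(1+\delta)^2\right],\qquad
\delta=\frac{\Gamma\tau^2}{\sqrt{15}\,(1-\Gamma\tau^2/12)} .
\tag{14}
$$

In the limit $\tau\to0$ at fixed $\Gamma\tau$, one has $\mathcal E\to\Gamma\tau-\ln(1+\Gamma\tau)$. The strong-pulse parameters of Ref. [6], $\Gamma=100$ and $\Gamma\tau=6$, give $\delta<0.1$ and $\mathcal E>3.82$. The clouds then share more than $5.5$ distillable ebits.

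For arbitrary parameters we show in Appendix C that

$$
-\ln P_0\le S_e\le C\left[(\Gamma\tau^2)^{2/3}+\ln^2(2+\Gamma\tau)\right],
\tag{15}
$$

with an absolute constant $C$. At fixed $\tau$ the light therefore carries away a vanishing fraction of the entropy, and the two sides of Eq. (13) meet:

$$
\lim_{\Gamma\to\infty}\frac{E_D}\Gamma=\lim_{\Gamma\to\infty}\frac{E_C}\Gamma=R(\tau)\equiv\tau+\int_{-\infty}^\infty h\big(|z(iq)|^2\big)\frac{dq}{2\pi}.
\tag{16}
$$

The elementary function $z$ is defined below Eq. (C1), and $R(\tau)\simeq2\tau$ for small $\tau$.

This extensive entanglement is a propagation effect. If the spatial integration in Eqs. (2) is replaced by multiplication with $\Gamma/2$, as in a single-mode theory, $Z$ becomes a number. In the short-pulse limit its modulus is $\Gamma\tau/(2+\Gamma\tau)$, and $S_0$ grows only as $\ln\Gamma\tau$.

### C. From short to long pulses

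At long times the backward atoms are a small minority, and one might expect the entanglement to disappear. Instead, as shown in Appendix D,

$$
\lim_{\tau\to\infty}\mathcal E(\Gamma,\tau)=\frac{\Gamma^2}8\qquad\text{for every }\Gamma .
\tag{17}
$$

For large gain, the whole evolution is described by the function

$$
\boxed{\;\bar{\mathcal E}(\Gamma,\tau)=
\begin{cases}
\Gamma\tau-\frac98(\Gamma\tau^2)^{2/3}+\frac14\tau^2,&\tau\le\Gamma,\\[4pt]
\frac18\Gamma^2,&\tau\ge\Gamma .
\end{cases}\;}
\tag{18}
$$

More precisely, we prove in Appendix E that for all $\Gamma$ and $\tau$

$$
\left|\sqrt{\mathcal E}-\sqrt{\bar{\mathcal E}}\right|\le\sqrt7\,\Gamma^{7/8}.
\tag{19}
$$

It follows that $\mathcal E/\bar{\mathcal E}\to1$ whenever $\bar{\mathcal E}\to\infty$. Indeed, this limit requires $\Gamma\to\infty$ and $\Gamma\tau\to\infty$. Equation (19) then covers the case where $\tau/\Gamma$ stays away from zero, and Eq. (15) covers $\tau/\Gamma\to0$. If both $\Gamma$ and $\tau$ diverge, the width of the interval in Eq. (12) is negligible as well, so that

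$$
E_D\sim E_C\sim\bar{\mathcal E}\qquad(\Gamma,\tau\to\infty\text{ at arbitrary relative rates}).
\tag{20}
$$

Although $\rho$ is highly mixed, its entanglement can thus be recovered without loss to leading order.

The function $\bar{\mathcal E}$ and its first two $\tau$ derivatives are continuous at $\tau=\Gamma$, while the third derivative jumps by $1/(3\Gamma)$. The same third-order transition appears in the photon statistics, since $\ln P_0=\mathcal E-\Gamma\tau$. Its origin is visible in Eq. (11). The amplitude $|Q|$ is close in mean square to $\frac12\min[1,(\tau/u)^{2/3}]$, so a saturated zone grows from the entrance of the condensate at unit speed. It reaches the exit at $\tau=\Gamma$.

The usual energy-time argument places the end of the strong-pulse regime at $\tau_c=1/2$ [6]. That estimate concerns the populations. For large gain, the entanglement between the clouds keeps growing for the much longer time $\Gamma$.

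## VI. CONCLUSIONS

Within the spatially dependent model of early-stage superradiance, one deterministic trajectory gives the photon generating function exactly, including the effect of backward recoil. Its value at zero counting variable bounds the entanglement between the atomic clouds, which random seeding cannot describe. The entanglement is extensive in the gain at fixed pulse length. For long pulses and large gain it saturates at $\Gamma^2/8$.

These results concern the undepleted model and require $N_+\ll N$, so the limit $N\to\infty$ is understood to come first. Near $\tau=\Gamma$ the populations grow exponentially with $\Gamma$, and a real condensate can show only a rounded form of the transition. The error term in Eq. (19) establishes the limit but is too large to be useful at moderate gain. There one should use Eqs. (9)–(14), which hold without any limit being taken. We have not treated depletion, collisions or scattering into other directions.

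## APPENDIX A: THE STATE AND ITS NORMALIZATION

Collect the outputs $b(\cdot,\tau)$ and $e(\Gamma,\cdot)$ into one vector $c$, and the corresponding inputs into $c_0$. Equations (2) define an invertible map

$$
\begin{pmatrix}a\\c\end{pmatrix}=T\begin{pmatrix}a_0\\c_0\end{pmatrix},\qquad
T=\begin{pmatrix}U_+&T_{12}\\U&T_{22}\end{pmatrix},\qquad U=\begin{pmatrix}U_-\\U_e\end{pmatrix}.
$$

By Eq. (3), $T^\dagger\eta T=\eta$ with $\eta=\mathrm{diag}(1,-1)$. In particular,

$$
U_+^\dagger U_+=1+U^\dagger U,\qquad U_+^\dagger T_{12}=U^\dagger T_{22}.
\tag{A1}
$$

With $\mathcal Z=UU_+^{-1}$, the relation $T^{-1}=\eta T^\dagger\eta$ yields

$$
\hat a_0=U_+^\dagger(\hat a-\mathcal Z^\dagger\hat c),\qquad \hat c_0=T_{22}^\dagger(\hat c-\mathcal Z\hat a).
$$

The state is fixed by $\hat a_0^\dagger|\Psi\rangle=\hat c_0|\Psi\rangle=0$, and these conditions are solved by $\exp(\iint\hat c^\dagger\mathcal Z\hat a)|0\rangle$. The operator $\mathcal Z$ is Hilbert-Schmidt, with $\mathcal Z^\dagger\mathcal Z=1-(U_+U_+^\dagger)^{-1}$ and hence $\|\mathcal Z\|<1$. Its singular-value decomposition splits the state into two-mode squeezed states, and gives the squared norm

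$$
1/\det(1-\mathcal Z^\dagger\mathcal Z)=\det(U_+^\dagger U_+).
$$

To evaluate this, write $U_+=1+K$. The Volterra operator $K$ has no nonzero eigenvalue, so its regularized determinant is $\det_2(1+K)=1$. By Eq. (A1), $K+K^\dagger=U^\dagger U-K^\dagger K$ is trace class. Its kernel is continuous, with diagonal value $F_{2,0}(0,\tau)=\tau$. For Hilbert-Schmidt operators one has [21]

$$
\det\nolimits_2[(1+A)(1+B)]=\det\nolimits_2(1+A)\det\nolimits_2(1+B)\,e^{-\mathrm{Tr}AB},
$$

while $\det(1+A)=\det_2(1+A)e^{\mathrm{Tr}A}$ for trace-class $A$. Therefore

$$
\det(U_+^\dagger U_+)=e^{\mathrm{Tr}(K+K^\dagger)}=e^{\Gamma\tau},
$$

which proves Eq. (5). Applying the norm formula with $Z\to\sqrt x\,Z$ and $Z_e\to\sqrt y\,Z_e$ gives the first form of Eq. (6). Multiplying the operator in that determinant by $U_+^\dagger$ on the left and by $U_+$ on the right gives the second.

## APPENDIX B: DERIVATION OF THE COUNTING EQUATIONS

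We work in $L^2(0,\tau)$. Let $w_1(s)=1$ and $w_2(s)=e^{-2is}$, and let $V$ be the Volterra operator with kernel $w_1(s)w_1^*(s')-w_2(s)w_2^*(s')$ for $s>s'$. Eliminating the atoms from Eqs. (2) gives $\partial_ue=Ve+a_0(u)w_1$. Hence $f_u\equiv F_{1,0}(u,\cdot)=e^{uV}w_1$.

With $\lambda=1-y\ge0$, define

$$
M=1+\lambda\int_0^uf_vf_v^\dagger\,dv .
$$

At $u=\Gamma$ this is $1+\lambda U_eU_e^\dagger$, so that $G(1,y)=1/\det M$. Since $\partial_uf_u=Vf_u$ and $V+V^\dagger=w_1w_1^\dagger-w_2w_2^\dagger$, we have

$$
VM+MV^\dagger=y\,w_1w_1^\dagger-w_2w_2^\dagger+\lambda ff^\dagger,\qquad\partial_uM=\lambda ff^\dagger,
\tag{B1}
$$

where $f=f_u$.

The kernel $m(s,s')$ of $M-1$ does not depend on $\tau$. For a continuous function $w$, the solution $\omega=M^{-1}w$ of $\omega(s)+\int_0^\tau m(s,s')\omega(s')ds'=w(s)$ thus satisfies $\partial_\tau\omega=-\omega(\tau)M^{-1}m(\cdot,\tau)$. For another continuous function $v$, it follows that

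$$
\begin{aligned}
\partial_\tau\langle v,M^{-1}w\rangle&=\omega(\tau)\left[v(\tau)-\int_0^\tau m(\tau,s)(M^{-1}v)(s)\,ds\right]^*\\
&=[(M^{-1}v)(\tau)]^*\,(M^{-1}w)(\tau).
\end{aligned}
\tag{B2}
$$

We now set

$$
\varepsilon=(M^{-1}f)(\tau),\qquad\varphi_j=(M^{-1}w_j)(\tau),\qquad\alpha_j=\langle w_j,M^{-1}f\rangle .
$$

These functions are smooth and take the required values on the axes. Equation (B2) gives $\partial_\tau\alpha_j=\varphi_j^*\varepsilon$. From $\partial_uM^{-1}=-\lambda M^{-1}ff^\dagger M^{-1}$ we obtain $\partial_u\varphi_j=-\lambda\varepsilon\alpha_j^*$ and

$$
\partial_u\varepsilon=(M^{-1}Vf)(\tau)-\lambda\varepsilon\langle f,M^{-1}f\rangle .
$$

Multiply the first of Eqs. (B1) by $M^{-1}$ on both sides, apply it to $f$, and evaluate the result at $s=\tau$. Any function in the range of $V^\dagger$ vanishes there, so

$$
(M^{-1}Vf)(\tau)=y\varphi_1\alpha_1-\varphi_2\alpha_2+\lambda\varepsilon\langle f,M^{-1}f\rangle .
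$$

This proves Eqs. (8). Uniqueness follows from Gronwall's inequality applied to their integral form.

Finally, $\partial_u\ln\det M=\lambda\langle f,M^{-1}f\rangle$, and Eq. (B2) gives $\partial_\tau\partial_u\ln\det M=\lambda|\varepsilon|^2$. Since $\ln\det M$ vanishes on both axes, Eq. (9) follows.

## APPENDIX C: SINGULAR VALUES

*Atom pairs.* The operators $U_\pm$ are causal convolutions in $u$. A Laplace transform $u\to k$ replaces the last of Eqs. (2) by $e=(a+b)/k$, and gives their transfer functions

$$
\tilde U_+=e^{-i\tau}\left[\cos\Omega\tau+\left(i+\frac1k\right)\frac{\sin\Omega\tau}\Omega\right],\qquad
\tilde U_-=-e^{-i\tau}\frac{\sin\Omega\tau}{k\Omega},\qquad\Omega^2=1-\frac{2i}k .
\tag{C1}
$$

That of $Z$ is $z(k)=\tilde U_-/\tilde U_+$, and it obeys

$$
\partial_\tau z=-(1+z)^2/k-2iz,\qquad z|_{\tau=0}=0 .
\tag{C2}
$$

We have $\partial_\tau(|\tilde U_+|^2-|\tilde U_-|^2)=2\,\mathrm{Re}(1/k)\,|\tilde U_++\tilde U_-|^2$. Hence $z$ is analytic with $|z|<1$ for $\mathrm{Re}\,k>0$, and Eq. (C2) gives $|kz|\le4\tau$.

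On the axis $k=iq$ one has $|z|^2=|\tilde U_-|^2/(1+|\tilde U_-|^2)$. For $q\notin[0,2]$, $\Omega$ is real and $|\tilde U_-|^2\le1/(q^2-2q)$, so that $|z|\le1/|q-1|$. For $0<q<2$ the same bound is trivial. The bounded analytic function $(k-i)z$ therefore has modulus at most $1$ throughout the half-plane.

The transfer functions $1/k$ and $1/(k-i)$ define unitarily equivalent operators on $(0,\Gamma)$, with singular values $\Gamma/[\pi(j-\frac12)]$. Thus, with $\Gamma_*=\Gamma\min(1,4\tau)$,

$$
t_j\le\min\left\{1,\frac{\Gamma_*^2}{\pi^2(j-\frac12)^2}\right\}.
$$

Comparing the sum with an integral gives

$$
\sum_jh(t_j)\le\frac12+\frac{\Gamma_*}\pi\left(1+\int_1^\infty\frac{2\ln x}{x^2-1}dx\right)
=\frac12+\frac{\Gamma_*}\pi\left(1+\frac{\pi^2}4\right)<\frac12+1.11\,\Gamma_* .
\tag{C3}
$$

*Photons.* The expansion $f_v=\sum_jv^jV^jw_1/j!$ writes $U_e$ as a sum of rank-one operators. Since $|1-e^{-2is}|\le2s$, we have $|(V^jw_1)(s)|\le2^js^{2j}/(2j)!$. The $j$th term therefore has norm at most

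$$
\sqrt{\Gamma\tau}\;\frac{(2\Gamma\tau^2)^j}{j!\,(2j)!\,\sqrt{(2j+1)(4j+1)}} .
\tag{C4}
$$

The term $j=0$ has norm exactly $\sqrt{\Gamma\tau}$. As $j!(2j)!\ge2\cdot24^{j-1}$ for $j\ge1$, the remainder has Hilbert-Schmidt norm at most $\delta\sqrt{\Gamma\tau}$. The singular values $\sigma_j$ of $U_e$ thus satisfy

$$
|\sigma_1-\sqrt{\Gamma\tau}|\le\delta\sqrt{\Gamma\tau},\qquad \sum_{j\ge2}\sigma_j^2\le\delta^2\Gamma\tau .
$$

Together with $-\ln P_0=\sum_j\ln(1+\sigma_j^2)$, this proves Eq. (14) and the limit stated below it.

For general parameters put $\varrho=(2\Gamma\tau^2)^{1/3}$ and $L=\ln(2+\Gamma\tau)$. Equation (C4) and $j!(2j)!\ge(j/e)^{3j}$ give

$$
\sigma_1\le\sqrt{\Gamma\tau}\,e^{2\varrho},\qquad \sigma_{j+1}\le2\sqrt{\Gamma\tau}\,8^{-j}\quad(j\ge2e\varrho).
$$

The first $\lceil2e\varrho+L\rceil$ modes each contribute at most $1+L+4\varrho$ to $S_e=\sum_jg(\sigma_j^2)$. The others contribute $O(1)$ in total. This proves Eq. (15).

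*Large gain at fixed $\tau$.* By Eqs. (13) and (15), it suffices for Eq. (16) to find the limit of $\Gamma^{-1}\sum_jh(t_j)$. We use the standard Szegő argument. Write $Z=\Pi\hat z\Pi$, where $\hat z$ is the convolution on the whole line and $\Pi$ projects onto $(0,\Gamma)$. The kernel $\check z$ is square integrable, so in Hilbert-Schmidt norm

$$
\|\Pi\hat z\|^2=O(\Gamma),\qquad\|[\Pi,\hat z]\|^2=2\int_0^\infty\min(v,\Gamma)\,|\check z(v)|^2dv=o(\Gamma).
$$

Removing the inner projections one at a time gives $\Gamma^{-1}\sum_jt_j^n\to\int|z(iq)|^{2n}dq/2\pi$ for every $n\ge1$. By polynomial approximation, the same holds for any function $t\,\psi(t)$ with $\psi$ continuous.

We apply this to $\min[h(t),At]$ and let $A\to\infty$. The omitted part is supported on $t<\epsilon$, where $\epsilon\to0$ as $A\to\infty$. As in Eq. (C3), its contribution to $\sum_jh(t_j)$ is at most $\frac12+(\Gamma/\pi)\int_0^\infty h(\min[\epsilon,x^{-2}])dx$, and the integral tends to zero with $\epsilon$. This proves Eq. (16).

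For $\tau\to0$ we put $q=\tau x$, so that $|z|^2\to1/(1+x^2)$. Dominated convergence, based on $|kz|\le4\tau$, yields

$$
\frac{R(\tau)}\tau\to1+\int_{-\infty}^\infty\frac{\ln(1+x^2)}{x^2}\frac{dx}{2\pi}=2 .
$$

## APPENDIX D: THE LONG-TIME LIMIT

For $\mathrm{Re}\,k>0$, $\Omega$ is not real and $\tan\Omega\tau$ converges as $\tau\to\infty$. Hence $z$ tends to the unique stationary point of Eq. (C2) in the unit disc. This point is $i\zeta(k-i)$, where $2k\zeta(k)=1-\zeta(k)^2$.

Since $|z|\le1/|k-i|$, Plancherel's theorem on the line $\mathrm{Re}\,k=1$ shows that $Z$ converges in Hilbert-Schmidt norm. The factor $i$ and the shift of $k$ do not affect singular values. We therefore need the determinant for the convolution kernel $\check\zeta$, which solves

$$
\check\zeta'=-\tfrac12\,\check\zeta*\check\zeta,\qquad \check\zeta(0)=\tfrac12 .
$$

The Euler scheme for $c_j\approx\Delta\,\check\zeta(j\Delta)$, with step $\Delta=\Gamma/n$, reads

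$$
c_0=\frac\Delta2,\qquad c_j-c_{j-1}=-\frac\Delta2\sum_{l=0}^{j-1}c_lc_{j-1-l}.
$$

It converges uniformly on $[0,\Gamma]$ by the discrete Gronwall inequality. The lower triangular Toeplitz matrices $T_n=(c_{j-l})$, acting on step functions, thus converge in Hilbert-Schmidt norm to the convolution with $\check\zeta$.

The series $c(x)=\sum_jc_jx^j$ satisfies $c=(\Delta/2+xc)/(1+\Delta xc/2)$, so all its Schur parameters $\gamma_j$ equal $\Delta/2$. Schur's formula [22],

$$
\det(1-T_n^\dagger T_n)=\prod_{j=0}^{n-1}(1-|\gamma_j|^2)^{n-j},
$$

then gives $(1-\Delta^2/4)^{n(n+1)/2}\to e^{-\Gamma^2/8}$. This proves Eq. (17).

## APPENDIX E: THE LARGE-GAIN PROFILE

Equations (10) are integrable [17], and a related Raman problem has been analyzed by Riemann-Hilbert methods [23]. We use instead a direct estimate, modeled on the relative-entropy method of Dafermos and DiPerna [24].

*Exact identities.* Equations (10) give $\partial_u\mathrm{Im}(\phi^*\partial_\tau\phi)=0$, and this quantity equals $1$ at $u=0$. Hence $\phi$ never vanishes. Writing $\phi=\sqrt I\,e^{i\theta}$ and $P=Qe^{-2i\theta}$, we have

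$$
\partial_\tau\theta=\frac1I,\qquad\partial_u\theta=-\mathrm{Im}\,P,\qquad
\partial_\tau P=I-\frac{2iP}I,\qquad\partial_uI+\partial_\tau|P|^2=0 .
\tag{E1}
$$

The last relation shows that $\int_0^\tau I\,ds$ decreases with $u$. Therefore $|P|\le\int_0^\tau I\,ds\le\tau$.

*Distance from the profile.* Let $\bar I=\min[1,(\tau/u)^{1/3}]$, and introduce the normalized variables

$$
r=I/\bar I,\qquad X-iY=2P/\bar I^2,\qquad\mu^2=X^2+Y^2 .
$$

We measure the deviation from $r=1$, $X=0$, $Y=1$ by the nonnegative quantities

$$
D_1=\frac{r+r^{-1}-2}{\bar I}=\frac I{\bar I^2}-\frac2{\bar I}+\partial_\tau\theta,\qquad
D_2=\frac{|P+i\bar I^2/2|^2}{\bar I^2}=\frac{|P|^2}{\bar I^2}+\frac{\bar I^2}4-\partial_u\theta .
$$

By Eqs. (E1), only derivatives of $\bar I$ survive in the divergence:

$$
\partial_uD_1+\partial_\tau D_2=
\begin{cases}\dfrac{4r-3-\mu^2}{6u\bar I},&\tau<u,\\[6pt]0,&\tau>u .\end{cases}
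\tag{E2}
$$

*An auxiliary function.* To control the source in Eq. (E2), let $\Phi=X\min(1,2/\mu)$. For $\tau<u$, Eqs. (E1) give

$$
\partial_\tau\Phi=\frac2{\bar I}\left[r\Phi_X+\frac{X\Phi_Y-Y\Phi_X}r\right]-\frac2{3\tau}\left(X\Phi_X+Y\Phi_Y\right),
\tag{E3}
$$

where subscripts denote partial derivatives. The function $\Phi$ is Lipschitz, so this holds for almost every $\tau$. On the circle $\mu=2$ either one-sided expression may be used, since $\partial_\tau\mu=0$ almost everywhere on that set. The combination $X\Phi_X+Y\Phi_Y$ equals $X$ for $\mu<2$ and vanishes for $\mu>2$.

We claim that, for all $r>0$,

$$
\left(\tfrac12+2\Phi_X\right)r+\frac{\frac92+2(X\Phi_Y-Y\Phi_X)}r\ge6-\mu^2 .
\tag{E4}
$$

For $\mu\le2$, the left side is $\frac52r+(\frac92-2Y)/r\ge\sqrt{45-20Y}$. The claim then follows from $\mu^2\ge Y^2$ and

$$
45-20Y-(6-Y^2)^2=(Y-1)^2\left[10-(1+Y)^2\right]\ge0 .
$$

For $\mu>2$, put $t=Y/\mu\in[-1,1]$. The left side is $(\frac12+4t^2/\mu)r+(\frac92-4t)/r$, which is positive, so only $\mu^2<6$ needs checking. In that range $4/\mu>8/5$, and

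$$
\left(\tfrac12+\tfrac85t^2\right)\left(\tfrac92-4t\right)=\tfrac{21}{20}+\tfrac15(1-t)(6-4t+32t^2)>1 .
$$

The left side of Eq. (E4) therefore exceeds $2$, while the right side is below $2$. This proves the claim.

Combining Eqs. (E2)–(E4), we find for $\tau<u$

$$
u\left(\partial_uD_1+\partial_\tau D_2\right)\le\frac34D_1+\frac16\partial_\tau\Phi+\frac{\min(2,\mu)}{9\tau}.
\tag{E5}
$$

*Integration.* Fix $\tau$ and define

$$
H(u)=\int_0^\tau D_1(u,s)\,ds+\int_0^uD_2(v,\tau)\,dv .
$$

As $s\to0$, $D_1$ and the source in Eq. (E2) are $O(s^{-2/3})$, while $D_2$ and $\Phi$ tend to zero. Hence $H'(u)$ is the integral of the source over $0<s<\min(u,\tau)$.

The bound $|P|\le s$ gives $\mu\le2(u^2s)^{1/3}$ in this range. After integration over $s$, the second term of Eq. (E5) contributes at most $\frac13\min(1,u)$. The third contributes at most $\frac23[\min(1,u)+\ln_+u]$, where $\ln_+u=\max(0,\ln u)$. Thus

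$$
uH'(u)\le\tfrac34H(u)+\min(1,u)+\tfrac23\ln_+u .
$$

For $u\to0$ one has $H(u)=O(u)$, because $D_1=O(u^2)$ for $s>u$ and $D_1=O[(u/s)^{2/3}]$ for $s<u$. We may therefore multiply by $u^{-7/4}$ and integrate from zero, which gives

$$
H(\Gamma)\le\left(4+\tfrac43+\tfrac{32}{27}\right)\Gamma^{3/4}<7\,\Gamma^{3/4}.
$$

Since $\bar I\le1$ and $|P|=|Q|$, it follows that

$$
\int_0^\Gamma\left(|Q|-\tfrac12\bar I^2\right)^2du\le7\,\Gamma^{3/4}\qquad\text{for all }\tau .
$$

Direct integration shows that $\frac14\int_0^\Gamma(\Gamma-u)\bar I^4du=\bar{\mathcal E}$. Equation (11) and the triangle inequality in $L^2$ with weight $\Gamma-u\le\Gamma$ now give Eq. (19).
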